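\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dalt}{\mathrm{dalt}}
\newcommand{\lk}{\mathrm{lk}}

\begin{document}

\title[The dealternating number of a closed $n$-braid]
{Pseudo-Anosov flows and the dealternating number\\ of a closed $n$-braid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the dealternating number of a link from below by linking numbers among the singular orbits of a pseudo-Anosov flow.
As an application, we show that the closure of a full alternating $n$-braid with $k$ full twists added has dealternating number $(\frac13 n^2+O(n))|k|$, uniformly in the braid and in $k$.
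For a family of hyperbolic knots, this is asymptotically $4/3$ times the lower bounds given by the Rasmussen invariant and by the Upsilon invariant.
\end{abstract}

\maketitle

\section{Introduction}
All links in this paper lie in $S^3$.
A diagram is \textit{$d$-almost alternating} if it has $d$ crossings, called \textit{dealternators}, whose change makes it alternating.
The \textit{dealternating number} $\dalt(L)$ of a link $L$ is the least $d$ for which $L$ has such a diagram~\cite{adams}.

Let $\Delta^2$ be the full twist. Outside a few special families, every $3$-braid is conjugate to $\Delta^{2k}w$ for an alternating word $w$.
Abe and Kishimoto proved that its closure has dealternating number at most $|k|$, and computed the exact value for many positive $3$-braid knots~\cite{AK}.
Tru\"ol computed it for all positive $3$-braid knots~\cite{truol}.
Estimates which are sharp up to a small error are also known for torus knots on at most six strands~\cite{BFLZ}, \cite{FPZ}, \cite{JLPZ}.
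The lower bounds in these works come from knot homology. They are Abe's bound $\frac12|s-\sigma|$~\cite{abe}, the bound $|\tau+\upsilon|$ of Feller, Pohlmann and Zentner~\cite{FPZ}, and homological widths~\cite{CK}, \cite{lowrance}.
On $n$ strands, the first two grow by about $n^2/4$ with each full twist.

We show that the true cost of a full twist is about $n^2/3$.
A braid word is \textit{alternating} if the generators of odd index occur with one sign and those of even index with the other. It is \textit{full} if every generator occurs.
\vspace{2mm}\\
{\bf Theorem 6.1.~}
Let $n\geq5$ and $k\in\mathbb Z$, and let $\beta=\Delta^{2k}w$, where $w$ is a full alternating $n$-braid word. Then
\[
\frac{(n-4)(n-5)}{3}\,|k|\leq\dalt(\widehat\beta)\leq\frac{(n-1)(n+4)}{3}\,|k|.
\]

The lower bound is a case of a general inequality, which uses no knot homology.
An \textit{$L$-flow} is a flow on $S^3$ which has $L$ as a union of closed orbits and lifts to a (topological) pseudo-Anosov flow on the double branched cover of $L$.
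Its \textit{singular links} are defined in Section~\ref{sec:flow}. The simplest one is the union of the $3$-pronged orbits in $S^3\setminus L$. The others are obtained by splitting orbits with more prongs.
\vspace{2mm}\\
{\bf Theorem 5.1.~}
Let $Z=Z_1\cup\dots\cup Z_r$ be a singular link of an $L$-flow.
Then there is a degree one map $f\colon S^3\to S^3$, transverse to $Z$, such that $f^{-1}(Z)$ has a diagram with at most $3\,\dalt(L)$ crossings of each sign.
In particular, for $\varepsilon=\pm1$,
\[
\dalt(L)\geq\frac23\sum_{i<j}\max\{\varepsilon\,\lk(Z_i,Z_j),0\}.
\]

The proof of Theorem~\ref{thm:main} shows that the constant $2/3$ is best possible.
The closest earlier result is due to Boyer, Gordon and Hu~\cite{BGH}. They obtained circle actions from such flows and, using a theorem of Boyer, Gordon and Watson~\cite{BGW}, deduced that a pseudo-Anosov flow on an alternating knot complement has meridional degeneracy locus.
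Theorem~\ref{thm:lower} measures how far such a flow forces a link to be from alternating.

The paper is organized in the following way.
Section~\ref{sec:upper} contains the upper bound.
In Section~\ref{sec:label}, we prove a counting lemma for diagrams whose regions are labeled by an ordered set.
In Section~\ref{sec:flow}, we study paths in the orbit space of an $L$-flow.
In Section~\ref{sec:lower}, we combine these to prove Theorem~\ref{thm:lower}.
In Section~\ref{sec:braid}, we prove Theorem~\ref{thm:main}, compare it with the earlier bounds, and treat other pseudo-Anosov braids.

\section{An upper bound for the dealternating number of a closed $n$-braid}\label{sec:upper}

Let $\sigma_1,\dots,\sigma_{n-1}$ be the standard generators of the $n$-braid group and $\Delta$ the positive half twist. We write $\widehat\beta$ for the closure of $\beta$.
As in~\cite{AK} and~\cite{BFLZ}, we look for words with few letters of one parity.
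We read them from a classical line arrangement with many triple points (cf.~\cite{FP}).

\begin{lemma}\label{lem:word}
For either parity, $\Delta$ is represented by a positive word in which at most $(n-1)(n+4)/6$ letters have index of that parity.
\end{lemma}

\begin{proof}
For $j\in\mathbb Z/n\mathbb Z$, let $\ell_j$ be the line $x\sin\theta-y\cos\theta=\sin3\theta$, where $\theta=\pi j/n$.
No two of these lines are parallel.
A point $\zeta=x+\sqrt{-1}\,y$ lies on $\ell_j$ if and only if $e^{2\pi\sqrt{-1}j/n}$ is a root of
\[
u^3-\overline\zeta u^2+\zeta u-1 .
\]
The product of the roots is $1$. Hence no four lines are concurrent, and $\ell_i\cap\ell_j$ lies on $\ell_{-i-j}$.
Let $t_2$ and $t_3$ be the numbers of double and triple points.
A double point has the form $\ell_i\cap\ell_{-2i}$ with $i\neq0$, so $t_2\leq n-1$.
Since $t_2+3t_3=n(n-1)/2$, we obtain
\[
t_2+t_3\leq\frac{(n-1)(n+4)}6 .
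\]
Sweep the arrangement in a generic direction. Record $\sigma_i$ at a double point and $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ at a triple point.
Any two strands cross exactly once, so the product is $\Delta$.
At each triple point, one of the two expressions has only one letter of the given parity.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\beta=\Delta^{2k}w$, where $w$ is an alternating $n$-braid word. Then
\[
\dalt(\widehat\beta)\leq\frac{(n-1)(n+4)}{3}\,|k|.
\]
\end{proposition}

\begin{proof}
Write $\Delta^{2k}$ with $2|k|$ copies of the word in Lemma~\ref{lem:word} or of its inverse, choosing the parity whose sign in $w$ is opposite to that of $k$.
Inverting the letters of that parity in these copies gives an alternating word.
\end{proof}

\section{On labeled link diagrams}\label{sec:label}

In this section, we prove the combinatorial estimate from which the constant $3$ arises.

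Let $X$ be a totally ordered set and $\nu\colon X\to\mathbb Z_{\geq0}$ a function with finite support.
Let $D\subset S^2$ be a connected diagram. At each crossing there are two \textit{over-edges} and two \textit{under-edges}.
Assign an element of $X$ to each region of $D$, so that each edge receives a pair of elements.
We call this a \textit{labeling} if each pair consists of distinct elements and, at each crossing, the pairs of the two over-edges are equal or interleaved.
Orient each edge so that the smaller label is on its left.
The \textit{weight} of an edge with labels $x<y$ is the maximum of $\nu$ on the open interval $(x,y)$, or $0$ if this interval is empty.

The labels at a crossing can be named $x_1\leq x_2<x_3\leq x_4$ so that the over-edges are $\{x_1,x_3\}$ and $\{x_2,x_4\}$. There are two types.
\begin{itemize}
\item[(I)] The under-edges are $\{x_1,x_2\}$ and $\{x_3,x_4\}$. The orientations agree along each strand, so the crossing has a sign.
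\item[(II)] The under-edges are $\{x_2,x_3\}$ and $\{x_1,x_4\}$. The four edges point alternately in and out, so both smoothings respect the orientation.
\end{itemize}
A crossing is \textit{essential} if it is of type I and both over-edges are strictly heavier than both under-edges.

\begin{lemma}\label{lem:count}
A labeled $d$-almost alternating diagram has at most $3d$ essential crossings of each sign.
\end{lemma}

\begin{proof}
We treat the positive crossings; the negative ones are treated in the same way.
Let $N>0$ be the number of positive essential crossings.
We smooth all other crossings, respecting the orientation, so that each over-edge is joined to an under-edge of no greater weight.
In type I, we join $\{x_1,x_3\}$ to $\{x_1,x_2\}$ and $\{x_2,x_4\}$ to $\{x_3,x_4\}$.
In type II, we join a heaviest over-edge to $\{x_1,x_4\}$, which has the same weight, and the other over-edge to $\{x_2,x_3\}$.
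Delete the circles without crossings.
The result is an oriented diagram $D_1$ with $N$ crossings, all positive, and at least $N+2$ regions.

Call a corner of a region of $D_1$ \textit{reversing} if its two edges both point in or both point out.
Each dealternator distributes a charge of at most $3$ as follows.
If it has been smoothed, it gives $1$ to each of the at most three regions of $D_1$ which meet a small disk around it.
Otherwise it gives $\frac12$ at each of its two reversing corners, and $1$ at each of the other two.
It suffices to show that every region receives at least $1$.

Let $\gamma$ be a boundary walk of a region, with the region on its left. It has at least one corner.
Viewed in $D$, it turns at every crossing that it visits.
In an alternating diagram, the turns of such a walk are all of one kind: either all from an over-edge to an under-edge, or all the reverse.
Thus the turns of $\gamma$ at dealternators are of one kind, and its other turns are of the other kind.

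If $\gamma$ visited no dealternator, the weight would be monotone along $\gamma$ and would change at each corner. This is impossible, since $\gamma$ is closed.
If $\gamma$ visits a smoothed dealternator, or has two corners at dealternators, then the region receives at least $1$.
In the remaining case, $\gamma$ visits dealternators exactly once, at a corner.
At positive crossings, the reversing corners are precisely the left turns of one of the two kinds.
So if this corner were reversing, it would be the only reversing corner of $\gamma$.
But the number of reversing corners of a closed walk is even. Hence this corner is not reversing, and the region receives $1$.
\end{proof}

\section{On the orbit space of a pseudo-Anosov flow}\label{sec:flow}

In this section, we fix an $L$-flow. By a \textit{singular orbit} we mean a closed orbit in $S^3\setminus L$ with $m\geq3$ stable prongs.
A tubular neighborhood of it is the mapping torus of a rotation of a regular $m$-gon whose vertices follow the prongs.
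Choose a family of triangles, spanned by vertices of the $m$-gon, which have disjoint interiors and are permuted by the rotation.
Their barycenters sweep out a link.
The union of such links over the singular orbits, oriented along the flow, is called a \textit{singular link}. We fix one, $Z$.

Let $M$ be the universal cover of the double branched cover $\Sigma(L)$, and let $\Gamma$ be the deck group of the branched covering $M\to S^3$.
The following facts are standard.

\begin{lemma}[{\cite[Proposition 4.2]{FM}, \cite[Chapter 1]{BM}}]\label{lem:orbit}
The orbit space $\mathcal O$ of the lifted flow is a plane, and $M\to\mathcal O$ is a principal $\mathbb R$-bundle.
The group $\Gamma$ acts on $\mathcal O$ preserving the orientation and the stable foliation. Moreover:
\begin{enumerate}
\item The singular points form a closed discrete set. Each leaf is a proper line or a union of proper rays issuing from a singular point.
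\item An arc transverse to the foliation meets each leaf at most once.
\item A leaf contains at most one point lying over a closed orbit. All but countably many leaves have trivial stabilizer.
\end{enumerate}
\end{lemma}

The last assertion is usually stated for $\pi_1(\Sigma(L))$, which has index two in $\Gamma$. It extends to $\Gamma$ because an orientation-preserving involution of the plane has a single fixed point, which lies on every invariant leaf.

Replace each point of $\mathcal O$ over a singular orbit by a closed disk bounded by its circle of directions. We obtain a plane $P$.
The stabilizer of such a point is infinite cyclic and acts on this circle.
Inscribe a regular polygon with vertices at the feet of the prongs, and extend the action over the disk so that it rotates the polygon.
Then $\Gamma$ acts on $P$, and permutes the lifts of the chosen triangles. From now on, a \textit{triangle} means one of these lifts.
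Let $z_T$ be the barycenter of a triangle $T$. The set $\mathcal Z$ of all barycenters is closed and discrete.

Let $M'\to P$ be the pull-back of $M\to\mathcal O$.
Then $M'/\Gamma$ is $S^3$ with each singular orbit thickened to a solid torus. We identify it with $S^3$ so that the fibers over $\mathcal Z$ project onto $Z$.

A \textit{star} is one of the disks together with its prongs. Distinct stars are disjoint. A point of $P$ is \textit{free} if it lies on no star.
The \textit{tripod} of $T$ consists of the three rays which run from $z_T$ straight to a vertex of $T$ and then along a prong.
Its three complementary components are the \textit{sides} of $T$.
Since tripods do not cross, distinct triangles $T$ and $T'$ satisfy the following.
\begin{itemize}
\item[$(*)$] The side of $T$ containing $z_{T'}$ contains the two sides of $T'$ which miss $z_T$, and its closure contains the tripod of $T'$.
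\end{itemize}
We say that $T$ \textit{separates} three free points if they lie on its three different sides.
By $(*)$, at most one triangle separates a given triple.

A component of the preimage of $L$ in $M$ is an orbit, and so gives a point $p\in P$. We call $p$ a \textit{center}. It is free by Lemma~\ref{lem:orbit}(3).
Let $r_p\in\Gamma$ be the involution which fixes this component pointwise.

\begin{lemma}\label{lem:half}
Let $p$ be a center, and let $x$ and $y$ be free points.
\begin{enumerate}
\item If $x$ and $p$ lie on different sides of $T$, then $r_px$ and $p$ lie on the same side of $T$.
\item At most one of the triples $(p,x,y)$ and $(p,r_px,y)$ is separated by a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_T$ be the union of the two sides of $T$ which miss $p$.
By $(*)$, if $T\neq T'$, then $C_T$ and $C_{T'}$ are disjoint or one properly contains the other.
We have $r_pC_T=C_{r_pT}$, and $r_pT\neq T$ because the stabilizer of a star is torsion free.
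As $r_p$ is an involution, $C_T$ and $r_pC_T$ must be disjoint. This proves (1).

Suppose that $T$ and $T'$ separate the two triples in (2). Then $y\in C_T\cap C_{T'}$.
By (1), we also have $x\in C_T\setminus C_{T'}$ and $r_px\in C_{T'}\setminus C_T$, a contradiction.
\end{proof}

For a finite set $S$ of triangles, put $P_S=P\setminus\{z_T\mid T\in S\}$.
When working in $P_S$, we push the tripods of $S$ slightly apart along common prongs, so that they are disjoint.
A path in $P\setminus\mathcal Z$ with free endpoints is \textit{taut} if, for every finite $S$, it is homotopic in $P_S$, relative to its endpoints, to a path which crosses each tripod of $S$ at most once.
This notion is invariant under $\Gamma$ and under reversal of paths.

\begin{lemma}\label{lem:taut}
Any two free points are joined by a taut path. For free points $a,b,c,d$, loops made of taut paths have the following properties in $P\setminus\mathcal Z$.
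\begin{enumerate}
\item If $T$ separates $a,b,c$, then the loop $abc$ is freely homotopic to a small circle about $z_T$, oriented by the cyclic order of the three sides. If no triangle separates them, the loop is null-homotopic.
\item Suppose that every triangle which separates three of the four points has $a,b$ on one side or $c,d$ on one side. Then the loop $acbd$ is null-homotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_T(a)$ be the ray of the tripod of $T$ which does not border the side containing $a$.
The rays $\rho_T(a)$, $T\in S$, cut $P_S$ into a simply connected region.
So the homotopy class of a path in $P_S$ is determined by its endpoints and the reduced word of its crossings with these rays.
There is a path from $b$ to $c$ which crosses each tripod of $S$ at most once. It crosses $\rho_T(a)$ exactly when $T$ separates $a,b,c$.
In particular, a path starting at $a$ is taut if and only if its word is trivial for every $S$.

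It follows that the word of the loop in (1) is empty or has the single letter corresponding to $T$. The word of the loop in (2) is empty, or is a letter followed by its inverse.
This proves (1) and (2) in $P_S$, provided that $S$ contains $T$.
Take a closed disk $B$ containing the loop and $z_T$, with $\partial B\cap\mathcal Z=\emptyset$, and let $S$ consist of the triangles with barycenter in $B$.
Then $P_S$ retracts onto $B\setminus\mathcal Z$, so the assertions hold in $P\setminus\mathcal Z$.

It remains to construct a taut path from $a$ to $b$.
Take a path $\gamma$ which misses the singular points and the disks, and consists of finitely many arcs with free endpoints, each transverse to the foliation or contained in a leaf.
Call the complementary components of a star its \textit{sectors}.
By Lemma~\ref{lem:orbit}(2), each sector visited by $\gamma$ contains an endpoint of one of these arcs.
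Three given points lie in three different sectors of at most one star.
Hence, with finitely many exceptions, $\gamma$ visits at most two sectors of a star. It then meets at most one prong of that star. This prong borders the sector of $a$, so it lies in no $\rho_T(a)$.

For each exceptional star in turn, replace the part of the path between its first and last points on the star, if any, by a path in the star.
The new part enters the disk along a prong bordering the sector of $a$, and leaves along a prong bordering the sector of $b$.
Choose its route through the disk so that, after it is pushed off these prongs into these sectors, it crosses each tripod of the star at most once.
No new intersections with other stars are created. The resulting path has trivial word for every $S$.
\end{proof}

\section{A lower bound for the dealternating number}\label{sec:lower}

In this section, we prove the main inequality.

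\begin{theorem}\label{thm:lower}
Let $Z=Z_1\cup\dots\cup Z_r$ be a singular link of an $L$-flow.
Then there is a degree one map $f\colon S^3\to S^3$, transverse to $Z$, such that $f^{-1}(Z)$ has a diagram with at most $3\,\dalt(L)$ crossings of each sign.
In particular, for $\varepsilon=\pm1$,
\[
\dalt(L)\geq\frac23\sum_{i<j}\max\{\varepsilon\,\lk(Z_i,Z_j),0\}.
\]
\end{theorem}

The map $f$ is obtained by pulling a triangulation tight with respect to the stable foliation, an idea familiar from the theory of laminations (cf.~\cite{calegari}, \cite{gabai}).

Let $D$ be a diagram of $L$. Since $\Sigma(L)$ is aspherical, $L$ is nontrivial and non-split. Thus $D$ is connected, and each component has an overcrossing and an undercrossing.
We recall the \textit{octahedral decomposition} of D.~Thurston (see~\cite[Section 3.1]{KKY}).
Regard $S^3$ as the suspension of the projection sphere, with poles $\pm\infty$.
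The dual graph of $D$ cuts the sphere into squares, one for each crossing.
We call the suspension of a square a \textit{block}, and the suspension of a dual edge a \textit{wall}.
Collapse each component of $L$ to a vertex. Collapse the vertical strips above the overpasses and below the underpasses to edges.
Then each block becomes an octahedron, and each wall becomes a union of two of its faces.

Lift this decomposition to $M$. A lifted octahedron has a top vertex $p$ and a bottom vertex $q$, which come from the over-strand and the under-strand.
Its equator has vertices $x,y,x',y'$ in this order, where $x$ and $x'=r_px$ lie over $+\infty$, and $y$ and $y'=r_qy$ lie over $-\infty$.
The four edges of the equator are the vertical lines through the four regions at the crossing. The walls are
\begin{align*}
&pxy\cup px'y,\qquad pxy'\cup px'y' &&\text{for the over-edges,}\\
&qxy\cup qxy',\qquad qx'y\cup qx'y' &&\text{for the under-edges.}
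\end{align*}
The boundary of the dual square follows the equator, passing just above $y,y'$ and just below $x,x'$.
We divide the octahedron into four tetrahedra around the edge $pq$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $D$ be $d$-almost alternating, where $d=\dalt(L)$.

\smallskip\noindent
{\bf Step 1:} \textit{An equivariant map $F\colon M\to P$.}
Choose points $\xi,\eta\in P$ on leaves which have trivial stabilizer and lie in different $\Gamma$-orbits.
Send each vertex over $L$ to its center, and send the vertices over $+\infty$ and $-\infty$ equivariantly onto $\Gamma\xi$ and $\Gamma\eta$.
We use the same letter for a vertex and its image.
The group $\Gamma$ acts freely on the simplices of positive dimension, so we may extend $F$ one orbit at a time.

Send each edge to a taut path.
We say that a face is \textit{marked} by $T$ if $T$ separates its vertices.
By Lemma~\ref{lem:taut}(1), we can map an unmarked face into $P\setminus\mathcal Z$. We can map a face marked by $T$ so that $\mathcal Z$ has a single preimage in it, near which $F$ is a homeomorphism onto a neighborhood of $z_T$.

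Consider a tetrahedron. A triangle which marks one of its faces has exactly two vertices on a common side, and so marks exactly two faces.
A face is marked at most once. Hence we can name the vertices $a,b,c,d$ so that $abc$ and $abd$ are both unmarked or marked by the same triangle, and likewise for $acd$ and $bcd$.
Take a normal quadrilateral which separates the edge $ab$, together with the marked points of its two faces, from the edge $cd$ and the marked points of its two faces.
Its boundary is homotopic to the loop $acbd$ in the complement of the marked points.
By Lemma~\ref{lem:taut}(2), we can map it into $P\setminus\mathcal Z$.

The quadrilateral cuts the tetrahedron into two balls.
A ball without marked points can be mapped into $P\setminus\mathcal Z$, which is aspherical.
For a ball with two marked points, the rest of its boundary gives a free homotopy of a small circle about $z_T$ to itself.
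This circle generates its own centralizer in the free group $\pi_1(P\setminus\mathcal Z)$, so the homotopy can be deformed into the circle.
Therefore $F$ extends over the ball so that the preimage of $\mathcal Z$ is a single unknotted arc, along which $F$ is transverse to $z_T$.
We say that this arc \textit{runs around} the edge $ab$, or $cd$.

The set $F^{-1}(\mathcal Z)$ descends to a link $Z'\subset S^3$, which we orient by means of the orientation of $P$.

\smallskip\noindent
{\bf Step 2:} \textit{The map $f$.}
The principal $\mathbb R$-bundle $F^*M'\to M$ has an equivariant section, by averaging and a partition of unity.
So $F$ lifts to an equivariant map $M\to M'$. This descends to a map $f\colon S^3\to S^3$ with $f^{-1}(Z)=Z'$.
The induced self-map of the aspherical manifold $\Sigma(L)$ is the identity on the fundamental group. Hence it has degree one, and so does $f$.
It follows that
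\begin{equation}\label{eq:lk}
\lk\bigl(f^{-1}(Z_i),f^{-1}(Z_j)\bigr)=\lk(Z_i,Z_j)\qquad(i\neq j).
\end{equation}

\smallskip\noindent
{\bf Step 3:} \textit{A diagram of $Z'$.}
By Lemma~\ref{lem:half}(2), each wall contains at most one point of $Z'$.
In an octahedron, slide this point within its wall onto the boundary of the dual square, next to the equatorial vertex shared by the two faces of the wall.
Then project the octahedron to its equatorial plane. This gives a diagram of the part of $Z'$ in the block, and these diagrams fit together to form a diagram $D'$ of $Z'$.

The four tetrahedra project to the four quadrants. So a crossing can occur only in a tetrahedron with two arcs, that is, with four marked faces.
By Lemma~\ref{lem:half}(2), at most one of $pqx,pqx'$ and at most one of $pqy,pqy'$ is marked.
Thus the octahedron has at most one such tetrahedron, and we name the vertices so that it is $pqxy$.
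The four endpoints occur on the boundary of its quadrant in the cyclic order
\[
pqx,\qquad qxy\ (\text{at }x),\qquad pxy\ (\text{at }y),\qquad pqy .
\]
If the arcs run around $pq$ and $xy$, or around $py$ and $qx$, they are drawn without a crossing.
If they run around $px$ and $qy$, they are drawn with one crossing, the first arc passing over.
In this last case, we call the crossing of $D$ \textit{active}.

At an active crossing there are distinct triangles $T$ and $T'$ whose sides divide the vertices as
\[
T:\quad x\mid p\mid q,y,\qquad\qquad T':\quad y\mid q\mid p,x .
\]
By $(*)$, the sides of $T'$ containing $y$ and $q$ lie in the side of $T$ containing $q$.
By Lemma~\ref{lem:half}(1), $y'$ and $q$ are on the same side of $T'$, and hence of $T$.
Applying Lemma~\ref{lem:half}(1) once more, we find that the sides of $T$ contain
\begin{equation}\label{eq:sides}
x\ \mid\ p,\,r_py,\,r_py'\ \mid\ q,\,y,\,y' .
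\end{equation}
In particular, $T$ marks $pxy'$, so the upper arc joins the walls of the two over-edges.
By symmetry, the lower arc joins the walls of the two under-edges.
Thus $D'$ agrees with $D$ in the square of an active crossing, and has no other crossings.

\smallskip\noindent
{\bf Step 4:} \textit{A labeling of $D$.}
Choose half-leaves issuing from $\xi$ and from $\eta$, and translate them by $\Gamma$. We identify each point of $\Gamma\xi\cup\Gamma\eta$ with its half-leaf.
These half-leaves and the prongs of the stars are pairwise disjoint proper rays in $P$. So they have a $\Gamma$-invariant cyclic order.
Cut it at $\xi$ to obtain a totally ordered set $X$.

The vertical line through a region of $D$ has a unique lift whose upper vertex is $\xi$. Label the region by the lower vertex of this lift.
If we lift an octahedron so that $x=\xi$, then its over-edges and under-edges receive the pairs
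\[
\{y,r_py\},\ \{y',r_py'\}\qquad\text{and}\qquad\{y,y'\},\ \{r_py,r_py'\},
\]
respectively. Each pair consists of distinct elements, since $\Gamma$ acts freely on $\Gamma\eta$.
The involution $r_p$ preserves the cyclic order, so it exchanges the two arcs between $y$ and $r_py$.
Hence the pairs of the over-edges are equal or interleaved, and we have a labeling.

For each active crossing, name the vertices as in Step~3 and choose the lift with $x=\xi$. Let $S$ be the finite set of the resulting triangles $T$.
Say that $T''$ is \textit{below} $T$ if $z_{T''}$ lies on a side of $T$ which misses $\xi$. By $(*)$, this is a strict partial order.
Choose $h\colon S\to\mathbb Z_{>0}$ so that $h(T'')<h(T)$ whenever $T''$ is below $T$.
For a prong, let $\nu$ be the largest $h(T)$ such that $T\in S$ and $\rho_T(\xi)$ contains this prong. Put $\nu=0$ where this does not apply.

Consider an active crossing. By \eqref{eq:sides}, the pairs of its two under-edges lie on the two sides of $T$ which miss $\xi$. The prong of $\rho_T(\xi)$ lies between them in $X$.
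So the crossing is of type I, and both over-edges have weight at least $h(T)$.
A prong between the two labels of an under-edge lies in one of those two sides. By $(*)$, any triangle whose tripod contains it is below $T$.
So both under-edges have weight less than $h(T)$. Therefore every active crossing is essential.

\smallskip\noindent
{\bf Step 5:} \textit{Signs.}
Let $e$ be an edge of $D$, with labels $u<v$, whose wall meets $Z'$.
The wall lifts to two faces $c\,\xi u$ and $c\,\xi v$, where $c$ is a center and $v=r_cu$.
By Lemma~\ref{lem:half}(1), the triangle marking one of these faces separates $\xi,u,v$.
By Lemma~\ref{lem:taut}(1), the boundary loop $\xi ucv$ winds once around its barycenter, in the sense of the cyclic order $(\xi,u,v)$.
This sense does not depend on $e$.
Hence $Z'$ crosses all walls in the direction given to the edges in Section~\ref{sec:label}, or crosses all of them in the opposite direction.
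In either case, an active crossing has the same sign in $D'$ as in the labeled diagram $D$.

By Lemma~\ref{lem:count}, the diagram $D'$ has at most $3d$ crossings of each sign.
By \eqref{eq:lk}, at least $2\varepsilon\,\lk(Z_i,Z_j)$ crossings of sign $\varepsilon$ occur between $f^{-1}(Z_i)$ and $f^{-1}(Z_j)$. The inequality follows.
\end{proof}

\section{The dealternating number of a closed $n$-braid}\label{sec:braid}

In this section, we apply Theorem~\ref{thm:lower} to closed braids.

\begin{theorem}\label{thm:main}
Let $n\geq5$ and $k\in\mathbb Z$, and let $\beta=\Delta^{2k}w$, where $w$ is a full alternating $n$-braid word. Then
\[
\frac{(n-4)(n-5)}{3}\,|k|\leq\dalt(\widehat\beta)\leq\frac{(n-1)(n+4)}{3}\,|k|.
\]
\end{theorem}

We regard a braid as a mapping class of the punctured disk, and write $\omega(\beta)$ for its fractional Dehn twist coefficient.
We use two properties established by Malyutin.

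\begin{lemma}[\cite{malyutin}]\label{lem:malyutin}
We have $\omega(\Delta^2\beta)=\omega(\beta)+1$.
If, for some $i$, a word for $\beta$ contains $a$ letters $\sigma_i$ and $a'$ letters $\sigma_i^{-1}$, then $-a'\leq\omega(\beta)\leq a$.
\end{lemma}

\begin{lemma}\label{lem:penner}
For $n\geq3$, a full alternating word $w$ represents a pseudo-Anosov braid with $n-2$ prongs at the boundary, and $\omega(w)=0$.
\end{lemma}

\begin{proof}
In the double cover of the disk branched at the punctures, the generators lift to Dehn twists along a filling chain of $n-1$ curves.
The lift of $w$ uses every curve, with opposite signs on the odd and the even curves.
By Penner's theorem~\cite{penner}, such a product is pseudo-Anosov, and its invariant foliation is obtained from the train track which results from smoothing the intersections of the curves, by collapsing the complementary regions.
Here these regions are collars of the boundary. Each of the $n-2$ intersections gives them two cusps.
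So there are $2(n-2)$ boundary prongs in the cover, and $n-2$ in the disk.
Applying Lemma~\ref{lem:malyutin} with $i=1$ and $i=2$, we obtain $\omega(w)=0$.
\end{proof}

\begin{lemma}\label{lem:axis}
Let $\beta$ be a pseudo-Anosov braid with $b$ boundary prongs. Suppose that $\omega(\beta)=k$ is an integer and $b|k|\geq3$.
Then the suspension of $\beta$ gives a $\widehat\beta$-flow in which the braid axis is a singular orbit.
The axis yields a singular link whose components have pairwise linking number $k$. It has $b-1$ components if $|k|\geq2$, and $b-2$ components if $|k|=1$.
\end{lemma}

\begin{proof}
The mapping torus of the disk is the exterior of the axis.
The boundary prongs sweep out $b$ parallel curves on its boundary. Each runs once in the direction of the braid and $k$ times around the disk, so any two have linking number $k$.
Together they meet a meridian of the axis $b|k|$ times.
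By Fried's construction~\cite{fried} (see also~\cite[Section 3.1]{BGH}), collapsing the meridians of the axis gives a flow on $S^3$ in which the axis is a closed orbit with $b|k|$ prongs.
This flow is pseudo-Anosov, except that components of $\widehat\beta$ may have one prong.
In the double branched cover they have at least two, so we have a $\widehat\beta$-flow.

The rotation of the $b|k|$-gon generates the group of rotations by multiples of $b$ steps.
If $|k|\geq2$, the chords from the $jb$-th vertex to the $(j+1)b$-th vertex cut off $|k|$ polygons, each with $b+1$ vertices.
Triangulate one of them and rotate. This gives $b-1$ free orbits of triangles.
If $|k|=1$, triangulate the $b$-gon by $b-2$ triangles.
Each orbit of triangles gives one curve, and these curves are parallel to those swept out by the prongs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. For the lower bound, let $k\neq0$.
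By Lemmas~\ref{lem:malyutin} and~\ref{lem:penner}, the braid $\beta$ is pseudo-Anosov with $b=n-2$ and $\omega(\beta)=k$.
By Lemma~\ref{lem:axis}, there is a singular link with at least $n-4$ components, any two of which have linking number $k$.
Theorem~\ref{thm:lower} gives
\[
\dalt(\widehat\beta)\geq\frac23\binom{n-4}{2}|k|=\frac{(n-4)(n-5)}3\,|k|. \qedhere
\]
\end{proof}

Let $s$ be the Rasmussen invariant and $\sigma$ the signature, both normalized to be $2$ on the right-handed trefoil. Let $\tau$ and $\upsilon=\Upsilon(1)$ be the concordance invariants from knot Floer homology.
For $k\geq1$, let $K_{n,k}$ be the closure of $\Delta^{2k}\sigma_1\sigma_2^{-1}\sigma_3\sigma_4^{-1}\cdots\sigma_{n-1}^{\pm1}$.
It is a knot. For fixed $n\geq3$ and large $k$ it is hyperbolic, by Thurston's Dehn filling theorem.

\begin{corollary}\label{cor:gap}
Uniformly in $k\geq1$, we have
\[
\lim_{n\to\infty}\frac{\dalt(K_{n,k})}{\frac12|s(K_{n,k})-\sigma(K_{n,k})|}
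=\lim_{n\to\infty}\frac{\dalt(K_{n,k})}{|\tau(K_{n,k})+\upsilon(K_{n,k})|}=\frac43 .
\]
\end{corollary}

\begin{proof}
Fewer than $n/2$ crossing changes turn $K_{n,k}$ into the $(n,nk+1)$-torus knot, and each changes the four invariants by at most $2$.
This torus knot has $s=2\tau=n(n-1)k$. It also has $\sigma=\frac12n^2k+O(nk)$ by~\cite{GLM}, and $\upsilon=-\lfloor n^2/4\rfloor k$ by~\cite{FK}.
So both denominators are $\frac14n^2k+O(nk)$. By Theorem~\ref{thm:main}, the numerator is $\frac13n^2k+O(nk)$.
\end{proof}

The same rate holds for other braids. Every pseudo-Anosov braid with one prong at each puncture has a power which satisfies the hypothesis of the next theorem.

\begin{theorem}\label{thm:twist}
Let $\gamma$ be a pseudo-Anosov $n$-braid with one prong at each puncture, which fixes every prong at the boundary and at the other singularities. Put $\beta_k=\Delta^{2k}\gamma$.
Then there is a constant $C$ such that, for all $k\in\mathbb Z$,
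\[
\frac{(n-3)(n-4)}{3}\,|k|-C\leq\dalt(\widehat{\beta_k})\leq\frac{(n-1)(n+4)}{3}\,|k|+C.
\]
\end{theorem}

\begin{proof}
The upper bound follows as in Proposition~\ref{prop:upper}, if we also change crossings in a fixed word for $\gamma$.

For the lower bound we may take $|k|$ large. Let $b$ be the number of boundary prongs, and let $m_1,\dots,m_t$ be the numbers of prongs at the unpunctured interior singularities.
The Euler--Poincar\'e formula gives
\[
(b-1)+\sum_{j=1}^t(m_j-2)=n-3 .
\]
Since the boundary prongs are fixed, $\omega(\gamma)$ is an integer, and Lemma~\ref{lem:axis} gives $b-1$ curves near the axis.
The $j$-th interior singular orbit has trivial rotation, so a triangulation of its polygon gives $m_j-2$ further curves.
We obtain a singular link with $n-3$ components, each of which runs once in the direction of the braid.
Increasing $k$ by one adds a full twist to this link. Hence all its linking numbers differ from $k$ by constants, and Theorem~\ref{thm:lower} applies.
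\end{proof}

\begin{remark}
Our bounds determine the leading term only, and leave a gap of order $n|k|$.
Torus knots are not covered, since their standard braids are periodic.
Also, Lemma~\ref{lem:count} needs the crossing changes to occur in a single diagram and to make that diagram alternating.
So the lower bounds are not claimed for the alternation number or the Turaev genus.
\end{remark}

\end{document}
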